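\documentclass[a4paper, DIV=13, abstract]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools, stmaryrd}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclarePairedDelimiter{\iverson}{\llbracket}{\rrbracket}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Band Matrix Proof of the Regularity of $q$-Recursive Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Heuberger, Krenn and Lipnik proved that $q$-recursive sequences are
  $q$-regular by constructing an explicit linear representation. We give a
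  short proof of their theorem, with the same vector, the same matrices and the
  same offset. The recurrence relations are written as a single slanted band
  matrix, and the index bounds in the theorem turn out to be the rounded fixed
  points of two affine contractions. Two one-line estimates then replace the
  technical lemma and the analysis of carries in the original proof.
\end{abstract}

{\footnotesize
\begin{description}
\item[2020 Mathematics Subject Classification] 11B37, 11B85, 68Q45
\item[Key words and phrases] regular sequence, recurrence relation, linear
  representation, band matrix
\end{description}}

\section{Introduction}

\paragraph{$q$-Recursive Sequences.}
Fix an integer $q\ge2$. Many sequences in combinatorics come with recurrence
relations that express each term $x(q^Mn+s)$, $0\le s<q^M$, as a linear
combination of finitely many terms $x(q^mn+k)$, where $m<M$. Heuberger, Krenn and
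Lipnik~\cite{HKL} call such sequences \emph{$q$-recursive}. A standard example is
Stern's diatomic sequence, which satisfies $x(2n)=x(n)$ and
$x(2n+1)=x(n)+x(n+1)$.

\paragraph{Linear Representations.}
The main theorem of that paper~\cite[Theorem~A]{HKL}\footnote{Theorems~A and~B
  of~\cite{HKL} are the two theorems in its Section~3.2.} specifies a
vector~$v(n)$ of terms of~$x$, matrices~$A_r$ and an integer~$n_1$ such that
$v(qn+r)=A_rv(n)$ for $0\le r<q$ and $n\ge n_1$. It follows that $x$ is
$q$-regular in the sense of Allouche and Shallit~\cite{AS92}. The converse fails,
as Krenn and Shallit~\cite{KS} have shown.

\paragraph{Earlier Proofs.}
The vector~$v(n)$ collects the terms $x(q^jn+d)$, where $j<M$ and $d$ runs
through a finite \emph{window}. To apply the recurrence to $x(q^Mn+e)$, one first
has to remove the \emph{carry} $\floor{e/q^M}$ from~$e$. The difficulty is to
show that the resulting terms still lie in the window. In~\cite[Section~8.1]{HKL},
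three ranges of~$j$ are treated, and the last one is split according to whether a
second carry occurs. The required bounds come from a separate lemma
\cite[Lemma~8.1]{HKL}, whose three inequalities are obtained by calculating with
nested floors and ceilings.

Related results are a regularity criterion of Allouche and
Shallit~\cite[Theorem~6]{AS03} and their criterion for
automaticity~\cite{AS12}. Both allow arbitrary shifts only in terms $x(n+k)$,
and the proof of the latter already chooses the window by a contraction
condition. The case $M=1$, $m=n_0=0$ of the theorem is noted by Heuberger and
Krenn~\cite[Remark~5.1]{HK}.

The shortest related argument we know is due to Ding~\cite[Lemma~3]{Ding}, who
states it for finite alphabets and allows several exponents on the right-hand
side. It avoids the second carry by using a single division with remainder. It
then bounds the carry from both sides and deduces bounds for the new shifts. Its
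windows are strictly larger than those of~\cite{HKL}, so it does not yield the
theorem above. For Stern's sequence, it gives dimension~$7$ instead of~$3$.

\paragraph{The Band Matrix.}
We keep the windows, which the theorem prescribes, and we divide only once, as
Ding does. The simplification is to \emph{eliminate} the carry from the
estimates. If $x(q^mn+d)$ occurs in the recurrence for $x(q^Mn+e)$, then the
carry cancels in $d-e/q^{M-m}$. Hence this difference lies in a fixed interval:
the recurrence is a slanted band matrix~$C$. The bounds of~\cite{HKL} can be read
off from the edges of the band, and no rounding takes place in the estimates.
Moreover, the recurrence is used just once, independently of the digit~$r$, and
each $A_r$ merely selects rows of~$C$ and of identity matrices.

Finite sections of slanted matrices are a classical tool for subdivision schemes
and two-scale equations; see Cavaretta, Dahmen and Micchelli~\cite{CDM} and
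Daubechies and Lagarias~\cite{DL}. We borrow this point of view, but use no result
from that theory.

\paragraph{Proofs.}
The statements are in Section~\ref{sec:recursive} and their proofs in
Section~\ref{sec:proofs}. The proofs do not depend on any of the cited works.

\section{Brief Review of $q$-Regular Sequences}

Sequences are maps $x\colon\N_0\to R$, where $R$ is a commutative Noetherian
ring, for instance~$\mathbb{C}$. We put $x(n)=0$ for $n<0$. The symbol
$\iverson{S}$ stands for~$1$ if the statement~$S$ holds and for~$0$ if it does
not.

A \emph{$q$-linear representation with offset~$n_1$} of~$x$ consists of a
vector-valued sequence $v\colon\N_0\to R^D$ having $x$ as a
component\footnote{After reordering the components, $x$ is the first one, as is
  customary.} and of matrices $A_0,\dots,A_{q-1}\in R^{D\times D}$ with
\begin{equation}\label{eq:rep}
  v(qn+r)=A_rv(n)\qquad\text{for $0\le r<q$ and $n\ge n_1$.}
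\end{equation}
The sequence~$x$ is \emph{$q$-regular} if it has such a representation with
offset~$0$. Equivalently, the subsequences $n\mapsto x(q^jn+d)$ with $j\ge0$ and
$0\le d<q^j$ generate a finitely generated $R$-module; see Allouche and
Shallit~\cite[Theorem~2.2]{AS92}.

\section{$q$-Recursive Sequences}\label{sec:recursive}

\subsection{Definitions}

\begin{definition}[$q$-Recursive Sequence~\cite{HKL}]
  Consider integers $M>m\ge0$, $\ell\le u$ and $n_0\ge\max\{-\ell/q^m,0\}$. A
  sequence~$x$ is \emph{$q$-recursive} with these parameters and with
  coefficients $c_{s,k}\in R$ if
  \begin{equation}\label{eq:rec}
    x(q^Mn+s)=\sum_{\ell\le k\le u}c_{s,k}\,x(q^mn+k)
    \qquad\text{for $0\le s<q^M$ and $n\ge n_0$.}
  \end{equation}
\end{definition}

We arrange shifted copies of the coefficients in one infinite matrix.

\begin{definition}[Band Matrix]
  The \emph{band matrix} $C=(C(e,d))_{e,d\in\Z}$ of~\eqref{eq:rec} has the entries
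  \begin{equation*}
    C(q^Mt+s,\;q^mt+k)\coloneqq c_{s,k}
    \qquad\text{for $t\in\Z$, $0\le s<q^M$ and $\ell\le k\le u$,}
  \end{equation*}
  and zeros elsewhere.
\end{definition}

This is well defined: the row index determines $t$ and~$s$, and the column index
then determines~$k$.

\subsection{Reduction to $q$-Regular Sequences}

\begin{theorem}[Heuberger--Krenn--Lipnik~{\cite[Theorem~A]{HKL}}]\label{thm:main}
  Suppose that $x$ satisfies~\eqref{eq:rec}. Put $Q\coloneqq q^{M-m}$,
  \begin{equation}\label{eq:bounds}
    \ell'\coloneqq\floor[\bigg]{\frac{(\ell+1)Q-q^M}{Q-1}}\iverson{\ell<0},
    \qquad
    u'\coloneqq q^m-1+\ceil[\bigg]{\frac{uQ}{Q-1}}\iverson{u>0}
  \end{equation}
  and $n_1\coloneqq n_0-\floor{\ell'/q^M}$. For $0\le j\le M$, define
  \begin{equation*}
    I_j\coloneqq
    \begin{cases}
      \{0,\dots,q^j-1\}&\text{if $j<m$,}\\
      \{\ell',\dots,q^j-q^m+u'\}&\text{if $j\ge m$,}
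    \end{cases}
    \qquad
    v_j(n)\coloneqq\bigl(x(q^jn+d)\bigr)_{d\in I_j}.
  \end{equation*}
  Then $x$ has the following $q$-linear representation with offset~$n_1$, in which
  neither $v$ nor the matrices depend on~$n_0$.
  \begin{enumerate}
  \item[(a)] The vector~$v$ consists of the blocks $v_0,\dots,v_{M-1}$. Its
    components are thus indexed by the pairs $(j,d)$ with $0\le j<M$ and
    $d\in I_j$.
  \item[(b)] The entry of~$A_r$ in row $(j,d)$ and column $(j',d')$ is
    \begin{equation}\label{eq:A}
      \begin{cases}
        \iverson{j'=j+1}\,\iverson{d'=q^jr+d}&\text{if $j<M-1$,}\\
        \iverson{j'=m}\,C(q^{M-1}r+d,\;d')&\text{if $j=M-1$.}
      \end{cases}
    \end{equation}
  \end{enumerate}
\end{theorem}

\begin{remark}
  The auxiliary block~$v_M$ is not part of~$v$. The vector~$v$ and the
  offset~$n_1$ are those of~\cite{HKL}, and so are the matrices. Indeed, for a row
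  $(M-1,d)$, the formula in~\cite[Section~8.1]{HKL} uses
  $t_0=\floor{d/q^M}$ and $\tilde r=q^{M-1}r+d-q^Mt_0$. Writing
  $q^{M-1}r+d=q^Mt+s$ with $0\le s<q^M$, we have $(t,s)=(t_0,\tilde r)$ if
  $\tilde r<q^M$ and $(t,s)=(t_0+1,\tilde r-q^M)$ otherwise. These are the two
  cases distinguished there. In both, $c_{s,k}$ is placed in column
  $(m,q^mt+k)$, as in~\eqref{eq:A}.
\end{remark}

\begin{example}[Stern's Diatomic Sequence]
  Here $q=2$, $M=u=1$ and $m=\ell=0$, so $I_0=\{0,1,2\}$ and $I_1=\{0,1,2,3\}$.
  The section of~$C$ with rows in~$I_1$ and columns in~$I_0$ appears in
  \begin{equation*}
    \begin{pmatrix}x(2n)\\x(2n+1)\\x(2n+2)\\x(2n+3)\end{pmatrix}
    =\begin{pmatrix}1&0&0\\1&1&0\\0&1&0\\0&1&1\end{pmatrix}
    \begin{pmatrix}x(n)\\x(n+1)\\x(n+2)\end{pmatrix}.
  \end{equation*}
  Its first three rows form~$A_0$, and its last three rows form~$A_1$.
\end{example}

The offset is removed as in~\cite[Theorem~B]{HKL}, where the idea is traced back
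to~\cite{AS92}. We include this short step for completeness and claim nothing new
about it.

\begin{corollary}\label{cor:regular}
  Every $q$-recursive sequence is $q$-regular. Explicitly, with the notation of
  Theorem~\ref{thm:main}, let
  \begin{equation*}
    \delta(n)\coloneqq\bigl(\iverson{n=k}\bigr)_{0\le k<n_1},\qquad
    J_r\coloneqq\bigl(\iverson{k=qi+r}\bigr)_{0\le k,i<n_1},
  \end{equation*}
  and let $W_r$ have the columns $v(qk+r)-A_rv(k)$ for $0\le k<n_1$. Then
  \begin{equation*}
    \begin{pmatrix}v(qn+r)\\\delta(qn+r)\end{pmatrix}
    =\begin{pmatrix}A_r&W_r\\0&J_r\end{pmatrix}
    \begin{pmatrix}v(n)\\\delta(n)\end{pmatrix}
    \qquad\text{for $0\le r<q$ and $n\ge0$.}
  \end{equation*}
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Reduction to $q$-Regular Sequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $b\coloneqq u'-q^m+1$, so that $I_j=\Z\cap[\ell',q^j+b)$ for $j\ge m$.
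  By~\eqref{eq:bounds}, we have $\ell'\le0\le b$. Dropping the rounding
  in~\eqref{eq:bounds} and multiplying by $1-1/Q$ gives
  \begin{equation}\label{eq:fixed}
    \frac bQ+u\le b
    \qquad\text{and, if $\ell<0$,}\qquad
    \frac{\ell'}Q+\ell-q^m\ge\ell'-1.
  \end{equation}
  (For $u\le0$, the first inequality holds because $b=0$.)

  \medskip\noindent\textbf{Part 1: Appending a Digit.}
  Let $0\le j<M$ and $0\le r<q$. The window~$I_j$ is $\{0,\dots,q^j-1\}$ extended
  by a margin on each side, and these margins do not shrink as $j$ grows. Hence
  $q^jr+I_j\subseteq I_{j+1}$. As $q^j(qn+r)+d=q^{j+1}n+(q^jr+d)$, we see that
  \begin{equation}\label{eq:digit}
    \text{$v_j(qn+r)$ is the subvector of $v_{j+1}(n)$ indexed by $q^jr+I_j$.}
  \end{equation}

  \medskip\noindent\textbf{Part 2: The Band.}
  Let $n\ge n_1$ and $e\in I_M$, and write $e=q^Mt+s$ with $0\le s<q^M$. Since
  $e\ge\ell'$, we have $n+t\ge n_0$. Thus~\eqref{eq:rec} holds at $n+t$, where it
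  reads
  \begin{equation}\label{eq:band}
    x(q^Mn+e)=\sum_{d}C(e,d)\,x(q^mn+d),
  \end{equation}
  with $d=q^mt+k$ and $\ell\le k\le u$. The carry~$t$ cancels in
  \begin{equation*}
    d-\frac eQ=k-\frac sQ\in(\ell-q^m,\,u].
  \end{equation*}
  Together with $\ell'\le e<q^M+b$ and~\eqref{eq:fixed}, this yields
  \begin{align*}
    d&\le\frac eQ+u<q^m+\frac bQ+u\le q^m+b,\\
    d&>\frac eQ+\ell-q^m\ge\frac{\ell'}Q+\ell-q^m\ge\ell'-1
       \qquad\text{if $\ell<0$.}
  \end{align*}
  If $\ell\ge0$, then $t$ and $k$ are non-negative, so $d\ge0=\ell'$. Therefore
  every~$d$ in~\eqref{eq:band} lies in~$I_m$, which means that
  \begin{equation}\label{eq:top}
    v_M(n)=\bigl(C(e,d)\bigr)_{e\in I_M,\,d\in I_m}\,v_m(n).
  \end{equation}

  \medskip\noindent\textbf{Conclusion.}
  By~\eqref{eq:digit}, all entries of $v(qn+r)$ occur in $v_1(n),\dots,v_M(n)$.
  Substituting~\eqref{eq:top} for $v_M(n)$ gives~\eqref{eq:rep} with the
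  matrices~\eqref{eq:A}. Finally, $x$ is the component $(0,0)$ of~$v$, and $n_0$
  does not occur in the definitions of $v$ and~$A_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
  The difference $v(qn+r)-A_rv(n)$ vanishes for $n\ge n_1$, so it equals
  $W_r\delta(n)$ for all $n\ge0$. Since $qn+r<n_1$ implies $n<n_1$, we also have
  $\delta(qn+r)=J_r\delta(n)$.
\end{proof}

\subsection{Two Variants of the Proof}

The same argument covers two results that have been proved separately.

\begin{remark}[No Right Margin]
  If $u<q^m$, then Theorem~\ref{thm:main} remains true with $u'$ replaced by
  $q^m-1$. Indeed, $e<q^M$ gives $t\le0$ and hence $d\le u<q^m$, and the rest of
  the proof is unchanged. For $M=m+1$, $\ell=0$ and $u=q^m-1$, we obtain the
  smaller representation of~\cite[Section~3.3]{HKL}.
\end{remark}

\begin{remark}[Several Exponents]
  Let $\ell\le0\le u$. Suppose that, for each $0\le s<q^M$ and all $n\ge n_0$, the
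  term $x(q^Mn+s)$ is a fixed function, not necessarily linear, of the terms
  $x(q^in+k)$ with $0\le i<M$ and $\ell\le k\le u$. Use the windows
  $I_j=\Z\cap[-a,q^j+b)$ for all~$j$, where $a$ and $b$ are integers with
  \begin{equation*}
    a\ge\frac{q(q^{M-1}-1-\ell)}{q-1}\qquad\text{and}\qquad b\ge\frac{qu}{q-1}.
  \end{equation*}
  For every $0\le i<M$, both inequalities in~\eqref{eq:fixed} hold with $i$,
  $q^{M-i}$ and $-a$ in place of $m$, $Q$ and~$\ell'$. So Part~1 and the two
  estimates of Part~2 show that $v(qn+r)$ is a function of $r$ and $v(n)$ for
  $n\ge n_0+\ceil{a/q^M}$. This recovers Ding's lemma~\cite[Lemma~3]{Ding}, with
  each of its lower bounds on the margins reduced by $q/(q-1)$.
\end{remark}

\end{document}
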